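# Size, threshold and direction of the norm transfer through a discrete breather

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hennig, Dorignac and Campbell derived an energy threshold for the motion of a discrete breather in the nonlinear Schrödinger trimer, and an upper bound on the norm transmitted through it. Their bound tends to one half of the total norm at large nonlinearity λ. For their initial data and large λ, we prove that the maximum over all times is in fact $(9-4\sqrt2)/(4\lambda^2)$ to leading order. We also find the energy at which the breather actually starts to move, which lies above their threshold. The bound and the threshold extend to chains of any length for exponentially long times. Finally, we solve the collision problem just above the Peierls–Nabarro barrier. Every hop absorbs a wave of norm $(2\pi^2/\lambda)e^{-\pi\sqrt\lambda/2}$ from the side toward which the breather moves and emits the same norm on the other side.

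## Introduction

Discrete breathers (DBs) obstruct the transport of Bose–Einstein condensates in optical lattices and of light in waveguide arrays. Simulations of the discrete nonlinear Schrödinger equation (DNLS) show that the obstruction can fail. A strong enough excitation makes the DB step toward it, and some norm appears on the far side [1,2].

Hennig, Dorignac and Campbell [1] studied this process on three sites, with the DB at site 2 and the excitation at site 1. They identified a threshold $E_{\rm thrs}$ with a saddle, or rim, of a Peierls–Nabarro (PN) energy landscape. At an energy δ above the rim, they bounded the amplitude at site 3 by

$$A_3^*=\frac1{\sqrt2}-\frac{\sqrt{1-2\delta}}{2\sqrt\lambda}+O(\lambda^{-1}).\tag{1}$$

The landscape was later applied to self-localization [3] and to three-body interactions [4]. Panayotaros [5] studied the critical energies of the trimer by Morse theory and numerics. Adiabatic invariants have been used to explain the slow relaxation of tall DBs, with resonant two-site states as a route to jumps [6,7].

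The landscape uses only the conservation of norm and energy, so it shows where an orbit may go. It does not show that the DB moves and, being mirror symmetric, it selects no direction. As λ grows, Eq. (1) allows half of the norm to cross. Here we control the dynamics itself in this limit and obtain three results.

1. The transmitted norm has a sharp bound, which for the data of Ref. [1] is smaller than that of Eq. (1) by a factor of order $\lambda^2$ (Theorem 1).
2. There is a dynamical threshold that is both necessary and sufficient for motion, outside a narrow window (Theorem 2).
3. Just above the rim, the DB always moves toward the wave it absorbs, and we compute the norm that passes through (Theorem 3).

No reduction to three sites is assumed. Our tools are one-frequency averaging and KAM confinement in the manner of Neishtadt [8] (see [9] for infinite lattices), and the complex-time method for separatrix splitting [10].

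## The Model Hamiltonian

Let Λ be any interval of $\mathbb Z$, finite or infinite, that contains the sites 1, 2, 3. With open ends, the DNLS reads

$$i\partial_t\psi_n=\lambda|\psi_n|^2\psi_n-\tfrac12(\psi_{n-1}+\psi_{n+1}),\qquad \sum_nN_n=1,\tag{2}$$

where $N_n=|\psi_n|^2$. It conserves

$$H=\frac\lambda2\sum_n N_n^2-{\rm Re}\sum_n\psi_n^*\psi_{n+1}.$$

As in Ref. [1], we set $E_t=-H$ and $\delta=E_t-E_{\rm thrs}$. The rim energy $E_{\rm thrs}$ of a general chain is given below. Terms that refer to site 0 are omitted if $0\notin\Lambda$.

Fix a constant $C_0$. We call initial data *admissible* if $|\delta|\le C_0$ and $\sum_{n\ne1,2}N_n\le C_0/\lambda$. All statements hold for $\lambda\ge\lambda_0(C_0)$. The constants $c$, $C$ and those in $O(\cdot)$ are independent of λ and Λ.

At these energies the imbalance $N_1-N_2$ is of order $\lambda^{-1/2}$. A *hop from site 2 to site 1* is a time interval on which $N_1+N_2\ge1/2$ and $N_1-N_2$ passes from $-\lambda^{-1/2}$ to $\lambda^{-1/2}$, staying between these values. The reverse hop is defined likewise.

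Subtracting the tails of the DB from the outer sites gives the *free field*

$$u_0=\psi_0+\psi_1/\lambda,\qquad u_3=\psi_3+\psi_2/\lambda,\qquad u_n=\psi_n\quad(n<0,\ n>3).\tag{3}$$

We write $a=\|u(0)\|$ for its initial $\ell^2$ norm.

## Equations for the Breather Pair and Asymptotic Solutions

Put $\mu=\lambda^{-1/2}$ and $s=\lambda t$, and replace $\psi_n$ by $(-1)^n\psi_n$. Write

$$\psi_{1,2}=\sqrt{I/2\pm p}\;e^{-i\theta\mp i\phi/2},\qquad \psi_n=z_ne^{-i\theta}\ \ (n\neq1,2),\qquad I=1-\|z\|^2 .$$

Then $h=H/\lambda$ becomes

$$h=\frac{I^2}4+p^2+\mu^2\sqrt{\frac{I^2}4-p^2}\cos\phi+\frac12\sum|z_n|^4+\frac{\mu^2}2\langle z,Tz\rangle+\mu^2{\rm Re}\langle B,z\rangle .\tag{4}$$

Here $(Tz)_n=z_{n-1}+z_{n+1}$ acts separately on the two outer pieces of the chain, and

$$B=\sqrt{I/2+p}\,e^{-i\phi/2}e_0+\sqrt{I/2-p}\,e^{i\phi/2}e_3,$$

with $e_n$ the unit vector at site $n$. The equations of motion are $\phi'=h_p$, $p'=-h_\phi$ and $iz'=h_{\bar z}$. The points $(\phi,z)$ and $(\phi+2\pi,-z)$ describe the same state. The flow has the reversal symmetry

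$$\mathcal R:(p,\phi,z,s)\mapsto(p,2\pi-\phi,-\bar z,-s).$$

Admissible data have $p,z=O(\mu)$. With $p=\mu P$, $z=\mu w$ and $h=1/4+\mu^2K$, we find

$$K=-\tfrac12\|w\|^2+P^2+\tfrac12\cos\phi+\mu\,{\rm Re}\langle b(\phi),w\rangle+O(\mu^2),\tag{5}$$

where $b=B|_{I=1,p=0}$. Now $\phi'=\mu K_P$, $P'=-\mu K_\phi$ and $iw'=K_{\bar w}$. This describes a slow pendulum coupled to a fast field. We treat $w$ and $\bar w$ as independent complex variables when using analyticity. The error in Eq. (5) is then uniform on bounded complex domains.

**The rim.** At $\mu=0$ the origin is a nondegenerate critical point of $K$. The implicit function theorem and reversibility continue it to a point $(p_r,0,z_r)$, with $p_r=O(\mu^4)$ and $z_r=\mu^2b(0)+O(\mu^4)$. This is the bond-centered DB, whose profile we call Φ. Its energy is

$$E_{\rm thrs}=-\lambda h_r=-\frac\lambda4-\frac12-\frac{n_b}{4\lambda}+O(\lambda^{-2}),$$

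where $n_b=2$ if $0\in\Lambda$ and $n_b=1$ otherwise. For the trimer this is the threshold of Ref. [1].

Expand Eq. (5) about the rim. For $p,z=O(\mu)$ and $|\phi|\le\pi$,

$$(1+O(\mu))(p-p_r)^2+\mu^2\delta=(1+O(\mu))\Big[\mu^2\sin^2\frac\phi2+\frac12\|z-z_r\|^2\Big],\tag{6}$$

$$\phi'=2(p-p_r)+O(\mu\varrho),\qquad p'=\frac{\mu^2}2\sin\phi+O(\mu^2\varrho),\tag{7}$$

where $\varrho=|p-p_r|+\mu|\phi|+\|z-z_r\|$.

**The dimer loop.** The isolated pair of sites is integrable [11]. Put $\beta=\sqrt{1-\mu^2}$, $\nu=\mu\beta$ and $\omega=(1+\mu^2)/2$. Substitution verifies the homoclinic solution

$$\psi^0_{1,2}(\xi)=\frac{e^{-i\omega\xi}}{\sqrt2}\big(\mu-i\beta\tanh\nu\xi\pm\beta\,{\rm sech}\,\nu\xi\big),\tag{8}$$

with time variable ξ. Along it, $p_0=\nu\,{\rm sech}\,\nu\xi>0$ and $\phi_0$ increases from 0 to $2\pi$. The dimer energy relation gives

$$\phi_0'=\frac{2p_0(\beta^2-2p_0^2)}{1-4p_0^2},\qquad \Omega:=\theta_0'=\frac12+\frac{\mu^2/2-p_0^2}{1-4p_0^2}.\tag{9}$$

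## An Adiabatic Invariant on the Peierls–Nabarro Landscape

**Lemma 1.** *On any fixed bounded domain there are analytic canonical coordinates*

$$(\tilde P,\tilde\phi,\tilde w)=(P,\phi,w-\mu b)+O(\mu^2)$$

*in which*

$$K=-J/2+Z+R,\qquad J=\|\tilde w\|^2 .\tag{10}$$

*The function $Z$ is invariant under $\tilde w\to e^{i\alpha}\tilde w$, is $2\pi$-periodic in $\tilde\phi$, and satisfies*

$$Z=\tilde P^2+\tfrac12\cos\tilde\phi+O(\mu),\qquad Z-Z|_{\tilde w=0}=O(\mu^2J).$$

*The remainder $R$ and its vector field are $O(\rho)$, with $\rho=e^{-c/\mu}$.*

*Proof.* We follow Ref. [8]. Work on a complex domain $|P|<r_0$, $|{\rm Im}\,\phi|<3$, $\|w\|,\|\bar w\|<3r_0$, with $r_0$ large. Measure each Hamiltonian by the supremum of its vector field. The flow of $-J/2$ is a $4\pi$-periodic isometry of the domain.

Suppose $Z$ is invariant under this flow and has size $O(\mu)$, and $R$ has size $r=O(\mu)$. Integration over one period solves the homological equation with a generator of size $O(r)$. Its time-one map adds the average of $R$ to $Z$. By Cauchy's estimate, the new remainder has size at most $C_1\mu r/\ell$ on a domain narrower by $\ell\gg r$. The constants do not depend on the dimension.

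Start from Eq. (5) with $\ell=1$. The term linear in $w$ has zero average, and removing it shifts $w$ by $\mu b$. The new remainder has size $O(\mu^2)$. Then take $\lfloor1/(2C_1\mu)\rfloor$ steps with $\ell=2C_1\mu$. Each step halves the remainder, and together they change the coordinates by $O(\mu^2)$. Additive constants are absorbed in $Z$.

The $\tilde w$-gradient of $Z$ is $O(\mu^2)$ and vanishes at $\tilde w=0$ by invariance, which gives the last estimate on $Z$. Every step commutes with $(\phi,w)\mapsto(\phi+2\pi,-w)$, which gives the periodicity. ∎

**Lemma 2.** *Let $G=P^2+\frac12\cos\phi+O(\mu)$ be real analytic and $2\pi$-periodic on a fixed complex domain. There are analytic coordinates $(Q,x)=(P,\phi)+O(\mu)$ in which*

$$G=G_s+g_0\big(Q^2-\sin^2(x/2)\big),\qquad g_0=1+O(\mu).$$

*On noncritical levels in a bounded range, the period $\mathcal T$ of the flow of $G$ satisfies $|d\mathcal T/dG|\ge c$.*

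*Proof.* Completing the square in $P$ writes $G$ as a square plus $U(\phi)$, where $U=\frac12\cos\phi+O(\mu)$. Let $G_s$ and $G_s-g_0$ be the maximum and minimum of $U$. Both are nondegenerate, so $U=G_s-g_0\sin^2(x/2)$ defines an analytic angle $x$. The area form becomes $g\,dQ\wedge dx$, with $g=1+O(\mu)$ analytic.

Put $e=Q^2-\sin^2(x/2)$, so that $g_0\mathcal T=\oint g\,dx/(2Q)$. For $e>0$,

$$g_0\frac{d\mathcal T}{de}=\int_0^{2\pi}\frac{Qg_Q-g}{4|Q|^3}\,dx\le-c .$$

For $e<0$ put $k^2=1+e$, $Q=k\cos\chi$, $\cos(x/2)=k\sin\chi$ and $S=(1-k^2\sin^2\chi)^{1/2}$. Then

$$g_0\mathcal T=\int_0^{2\pi}\frac gS\,d\chi,\qquad g_0\frac{d\mathcal T}{dk}=\int_0^{2\pi}\Big[\frac{gk\sin^2\chi}{S^3}+\frac{O(\mu)}{S^2}\Big]d\chi .$$

The first term dominates when $k$ is bounded away from zero. For small $k$, the period is analytic in $k^2$ and $O(\mu)$-close to $2\pi(1+k^2/4+\dots)$. ∎

## The Threshold for Transfer of Norm

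Let $t_\lambda=\infty$ for the trimer and $t_\lambda=e^{c\sqrt\lambda}$ for any other chain.

**Theorem 1.** *For admissible data and $|t|<t_\lambda$, we have $\|u(t)\|=a+O(\lambda^{-3/2})$ and*

$$\Big(\sum_{n\ge3}N_n(t)\Big)^{1/2}\le a+\frac1{\sqrt2\,\lambda}+O(\lambda^{-3/2}).\tag{11}$$

*In the trimer, the supremum of the left side equals the right side.*

*Proof.* In the staggered variables $e^{i\theta}u=\mu\tilde w+O(\mu^3)$. Both estimates therefore follow once we show that $J$ changes by an exponentially small amount. Conservation of $K$ then also bounds $P$, which keeps the orbit in the domain of Lemma 1. Since $J'=O(\rho)$, this proves the case of finite $t_\lambda$.

For the trimer we use Moser's small twist theorem [12], in the following form. Consider an embedding of the annulus $|r|\le1$,

$$(\vartheta,r)\mapsto(\vartheta+\alpha_0+\gamma r+\gamma f_1,\ r+\gamma f_2),\qquad 0<|\gamma|\le1,$$

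such that every curve encircling the annulus meets its image. It has an invariant encircling curve if $f_1,f_2$ are small enough in a fixed $C^l$ norm. The required smallness is independent of $\alpha_0$ and γ.

Write $\tilde w=\sqrt Je^{-i\alpha}$. Here $Z$ is analytic in $J$. Solving $-J/2+Z=K$ at the given energy yields

$$J=F(\tilde P,\tilde\phi)=2\big(\tilde P^2+\tfrac12\cos\tilde\phi-K\big)+O(\mu).$$

On the true energy surface, $J=F+O(\rho)$. Let $\epsilon=\rho^\kappa$, with $\kappa>0$ to be fixed. Choose a level $j\in[J(0)+2\epsilon,J(0)+10\epsilon]$ at distance at least ε from zero and from both critical values of $F$.

Near this level we use α as time. The motion is Hamiltonian, and its $2\pi$-map is exact symplectic, so it has the intersection property. In $C^l$, this map is within $\rho\epsilon^{-C}$ of the corresponding map generated by $\mu F$.

On each component of the level use the coordinates $F$ and $\vartheta=\text{time}/\mathcal T$. There $\mathcal T\le C|\log\epsilon|$ and $|\nabla F|\ge c\sqrt\epsilon$. By Gronwall's inequality, these coordinates and their inverses have derivatives bounded by $\epsilon^{-C}$ up to any fixed order. The unperturbed map is $\vartheta\mapsto\vartheta\pm2\pi\mu/\mathcal T(F)$.

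Put $F=j+\epsilon^mr$. Lemma 2 gives a twist with $\epsilon^{m+1}\le|\gamma|\le1$. The errors satisfy

$$\|f_1\|_{C^l}+\|f_2\|_{C^l}\le C\big(\epsilon^{m-1-C}+\rho\,\epsilon^{-2m-1-C}\big).$$

They tend to zero if we first fix $m$ large and then κ small. Each component of the level thus carries an invariant torus.

These tori separate the three-dimensional energy surface, so $J(t)\le J(0)+11\epsilon$ for all $t$. The same construction gives $J(t)\ge J(0)-11\epsilon$. If the lower level is negative or lies below $\min F$, that inequality needs no torus.

For sharpness, note that on $0\le s\le4\pi$,

$$z_3=\mu\tilde w(0)e^{is/2}+\mu^2b_3(\phi(0))+O(\mu^3).$$

The two leading terms are in phase at some moment, and $|b_3|=1/\sqrt2$. ∎

**Theorem 2.** *To admissible data one can assign an energy*

$$E_c=E_{\rm thrs}+\tfrac12\lambda a^2+O(a\lambda^{-1/2}+\lambda^{-2})\tag{12}$$

*with the following properties for $|t|<t_\lambda$.*

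- *If $E_t-E_c\le-\Gamma$, the DB never hops.*
- *If $\Gamma\le E_t-E_c\le1/2$, it hops repeatedly between sites 2 and 1.*

*Here $\Gamma=e^{-c\sqrt\lambda}$ for the trimer and $\Gamma=C(a^2+\lambda^{-3})$ in general.*

*Proof.* Let $G$ be $Z$ evaluated at $J=J(0)$ for the trimer, and at $\tilde w=0$ otherwise. With $G_s$ as in Lemma 2, define

$$E_c=-\lambda/4+J(0)/2-G_s .$$

The saddle of $Z|_{\tilde w=0}$ is a nondegenerate critical point of $-J/2+Z$. Its value is therefore within $O(\rho)$ of the rim value of $K$. Since $\sqrt{J(0)}=a/\mu+O(\mu^2)$, Eq. (12) follows.

Put $\Delta=E_t-E_c$. Lemma 1 and the proof of Theorem 1 show that $G=G_s-\Delta+O(\Gamma_0)$ along the orbit. They also show that $(\tilde P,\tilde\phi)$ follows the vector field of $\mu G$ up to $O(\mu\Gamma_0)$. Here $\Gamma_0$ has the form stated for Γ, and we take Γ to be a large multiple of $\Gamma_0$.

If $\Delta\le-\Gamma$, then $Q$ never vanishes. Since $N_1-N_2=2\mu Q+O(\mu^2)$, there is no hop.

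If $\Gamma\le\Delta\le1/2$, the orbit stays in an annulus around $(Q,x)=(0,\pi)$. Its angular velocity about this point is comparable to

$$\mu\big[2Q^2+\tfrac12(\pi-x)\sin x+O(\Gamma_0)\big]\ge c\mu\sqrt\Delta .$$

It therefore circulates, in a time much shorter than $t_\lambda$. At $x=\pi$ it alternately takes the values $Q=\pm\sqrt{1-\Delta+O(\mu)}$. These exceed $1/2$ in modulus, so each circuit contains a hop in each direction. ∎

The initial data of Ref. [1] keep the tail $\psi_3=-1/(2\lambda)+O(\lambda^{-3})$ of the unperturbed DB, in the original variables. For bounded δ they have $\psi_2=1/\sqrt2+O(\mu)$. Hence $a=(\sqrt2-1)/(2\lambda)+O(\lambda^{-3/2})$, whatever the phase of the excitation. The two theorems give

$$\boxed{\ \sup_{t\in\mathbb R}N_3(t)=\frac{9-4\sqrt2}{4\lambda^2}\big(1+O(\lambda^{-1/2})\big),\qquad E_c=E_{\rm thrs}+\frac{3-2\sqrt2}{8\lambda}+O(\lambda^{-3/2}).\ }\tag{13}$$

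In particular, the DB never moves to site 3, although the rim on that side opens at the same energy. Between $E_{\rm thrs}$ and $E_c-\Gamma$ it does not hop at all.

## Connection to the PN Barrier: The Wave Carried Through by a Hop

Theorem 2 does not resolve energies extremely close to the rim. There the hop is assisted by a wave. Define

$$N_{\rm rad}=\frac{2\pi^2}\lambda\,e^{-\pi\sqrt\lambda/2}.\tag{14}$$

**Theorem 3.**

*(a) No solution with $\delta\le0$ hops. For every $\delta\in(0,N_{\rm rad}]$, some solution does.*

*(b) Consider any hop from site 2 to site 1 with $0<\delta\le N_{\rm rad}$. Within a time $O(1)$ after the hop, and without hopping back, $\psi_1$ and $\psi_2$ return to the relative phase they have in Φ. At the first such time let $y=\psi-e^{i\gamma}\Phi$, where γ matches the phases at site 1. Then*

$$\sum_{n\ge3}|y_n|^2=N_{\rm rad}\big(1+O(\lambda^{-1/2})\big),\qquad \sum_{n\le0}|y_n|^2=O(N_{\rm rad}/\lambda).\tag{15}$$

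*If $0\in\Lambda$, the same holds with the two sums interchanged at the last such time before the hop.*

*(c) If Λ is infinite to the right, the DB does not hop back for a time at least $c\lambda^{1/4}$.*

A DB that steps to the left thus takes a wave from its left and leaves one of the same norm on its right. The reason is visible in Eq. (8). At the singularity nearest to the real axis in the lower half plane, $\psi_2^0$ has a pole and $\psi_1^0$ does not. The proof has three steps.

### The unstable and stable manifolds of the rim

Set $v=w-\mu b(\phi)$ and use the slow time $\mu s$. The equations become those of the pendulum, together with $\dot v=iv/(2\mu)$ and its conjugate, up to analytic terms $O(\mu)$. The linear flow of $v$ is isometric. The Lyapunov–Perron contraction for the one-dimensional unstable manifold is therefore uniform in μ and Λ. On a fixed complex disc $|\phi|\le r$, it gives an analytic graph with

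$$p^u=\mu\sin(\phi/2)+O(\mu^2),\qquad z^u,\bar z^u=O(\mu^2).$$

Applying $\mathcal R$ gives the stable graph $(p^s,z^s)$ near $\phi=2\pi$.

**Lemma 3.** *Both graphs extend to $\phi=\pi$. On $[-r/2,\pi]$ we have $z^u,z^u_\phi=O(\mu^2)$ and $p^u_\phi=O(\mu)$. For a real constant $\alpha$,*

$$z^u(\pi)-z^s(\pi)=\sqrt{N_{\rm rad}}\,\big(e^{i\alpha}e_3+O(\mu)\big).\tag{16}$$

*Proof.* Parametrize the graphs by $\phi=\phi_0(\xi)$ on the rectangle

$$|{\rm Re}\,\xi|\le L/\mu,\qquad |{\rm Im}\,\xi|\le Y=\frac{\pi}{2\nu}-10 .$$

Take the constant $L$ so large that $|\phi_0|\le r/4$ on the left side. Let $d$ be the distance from ξ to the nearer of the points $\pm i\pi/(2\nu)$. Equations (8) and (9) give

$$|p_0|\le\tfrac19,\qquad |p_0|\asymp|\phi_0'|\asymp d^{-1},\qquad e^{\pm i\phi_0/2}=O\big((\mu d)^{-1}\big),$$

$$\Omega=\tfrac12+O(d^{-2}),\qquad |\Omega|\ge\tfrac13,\qquad \theta_0=\xi/2+O(1).$$

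*Reduction.* Let $\|z\|,\|\bar z\|\le A\mu/d$, with $A$ a large constant. By Rouché's theorem, $h=h_r$ has a unique root $p=p_0+q$ with $|q|\le c/d$, and this root has $q=O(\mu^2/d)$. Let $B_0$ be $B$ evaluated on the dimer loop. Expanding Eq. (4), we get

$$-\phi_0'q=-\Omega\,z\cdot\bar z+\frac{\mu^2}2(B_0\cdot\bar z+\bar B_0\cdot z)+{\rm const}+V,\qquad V=O(\mu^4/d^2).$$

Since $h_{\bar z}/h_p=-q_{\bar z}$, the graphs satisfy

$$i\frac{dz}{d\xi}=-\Omega z+\frac{\mu^2}2B_0+V_{\bar z}\tag{17}$$

and the conjugate equation. On the ball of half the radius, Cauchy's estimate gives $\nabla V=O(\mu^3/d)$ and $\nabla^2V=O(\mu^2)$.

*Continuation.* Integrate Eq. (17) along horizontal lines from the left side, where $z^u=O(\mu^2)$, up to ${\rm Re}\,\xi=0$. The integrating factor $e^{i\theta_0(\xi)-i\theta_0(\xi')}$ is bounded on these lines. We have $B_0=O((\mu d)^{-1})$ and $(B_0/\Omega)'=O(\mu^{-1}d^{-2})$. One integration by parts therefore bounds the contribution of $B_0$ by $C\mu/d$. The contribution of $V$ is $O(\mu^3|\log\mu|)$.

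Thus $\|z^u\|,\|\bar z^u\|\le C\mu/d$, with $C$ independent of $A$ for small μ. Taking $A=4C$ closes the estimate. For $|{\rm Im}\,\xi|\le1/\mu$ the same argument reaches ${\rm Re}\,\xi=1/\mu$, and Cauchy's estimate gives the derivative bounds. The stable graph is continued from the right in the same way.

*The difference near the pole.* Let $D=z^u-z^s$ and $\bar D=\bar z^u-\bar z^s$. Note that $e^{-i\theta_0}B_0=\psi_1^0e_0+\psi_2^0e_3$. Integrating Eq. (17) along ${\rm Im}\,\xi=-Y$ from both sides gives

$$(e^{-i\theta_0}D)(-iY)=-\frac{i\mu^2}2\int_{-iY-L/\mu}^{-iY+L/\mu}(\psi_1^0e_0+\psi_2^0e_3)\,d\xi+O(\mu^2e^{-Y/2}).$$

Close the contour along ${\rm Im}\,\xi=-\pi/\nu$. The added sides contribute $O(e^{-Y/2})$ to the integral. Near $\nu\xi=-i\pi/2+x$, the bracket in Eq. (8) equals $\mu-i\beta\tanh(x/2)$ for $\psi_1^0$ and $\mu-i\beta\coth(x/2)$ for $\psi_2^0$. Only $\psi^0_2$ has a pole, with residue $-i\sqrt2\,\mu^{-1}e^{-\pi\omega/(2\nu)}$. Therefore

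$$(e^{-i\theta_0}D)(-iY)=i\sqrt2\,\pi\mu\,e^{-\pi\omega/(2\nu)}\big(e_3+O(\mu)\big).\tag{18}$$

*Return to the real axis.* On the imaginary axis, Eq. (17) gives

$$D'=i\Omega D+O(\mu^2)(\|D\|+\|\bar D\|),$$

and the same for $\bar D$ with $-\Omega$. Put

$$M=\max_{|\zeta|\le Y}e^{(Y-|\zeta|)/2}\big(\|D\|+\|\bar D\|\big)(i\zeta).$$

Integrate $D$ upward from $-iY$ and $\bar D$ downward from $iY$. Both start at size $O(\mu)$, and $|e^{i\theta_0(i\zeta)}|\asymp e^{-\zeta/2}$. We obtain $M\le C\mu+C\mu^2YM$, so $M=O(\mu)$.

Between $-iY$ and 0, the quantity $e^{-i\theta_0}D$ then changes by $O(\mu^2YMe^{-Y/2})=O(\mu^2e^{-Y/2})$. Hence Eq. (18) also holds at $\xi=0$. Since $\pi\omega/\nu=\pi/(2\mu)+O(\mu)$, this is Eq. (16). ∎

### Passage along the unstable manifold

Set $\eta=\mu\sqrt{N_{\rm rad}}$, so that $0<\mu^2\delta\le\eta^2$ in parts (b) and (c).

**Lemma 4.** *Consider an orbit segment in this energy range with $p-p_r\ge\eta$, $|\phi|\le\pi$ and $z=O(\mu^2)$. Suppose that at its initial time $s_0$ either $p-p_r=\eta$ or $\phi=0$. Put $\sigma=p(s_0)-p_r$ and $y=z-z^u(\phi)$. Then φ increases, the segment lasts at most $C\mu^{-2}$, and $\|y(s_0)\|\le C\sigma$. Moreover, for a real function $\chi$,*

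$$y(s)=e^{i\chi(s)}e^{-i\mu^2(s-s_0)T/2}\,y(s_0)+O(\mu\sigma).\tag{19}$$

*Proof.* Equations (6) and (7) give

$$\phi'\asymp p-p_r\asymp\mu|\phi|+\|z-z_r\|.\tag{20}$$

In particular $\phi'\ge c(\eta+\mu|\phi|)$, so the duration is at most $C\mu^{-1}\log(\mu/\eta)\le C\mu^{-2}$. With $q=p-p^u(\phi)$, Eq. (20) also gives $|q|+\|y\|\le C\sigma$ at $s_0$.

Subtract the invariance equations of the graph from the equations of motion. Using Lemma 3, we get

$$iy'=\big(-\tilde\Omega+\tfrac12\mu^2T\big)y+O(\mu^2|q|+\mu^4\|y\|),$$

$$q'=-2p^u_\phi\,q+O(\mu^2)(|q|+\|y\|).$$

Here $\tilde\Omega=\partial h/\partial I$ is a real scalar. For $|\phi|\le r/2$ we have $2p^u_\phi\ge\mu/2$, and the rest of the segment lasts $O(1/\mu)$. Hence

$$|q(s)|\le C\sigma e^{-\mu(s-s_0)/4}+C\mu\sup\|y\| .$$

The error in the equation for $y$ therefore integrates to $O(\mu)(\sigma+\sup\|y\|)$. The remaining linear evolution is unitary, so $\sup\|y\|\le C\sigma$ and Eq. (19) follows. ∎

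### Proof of Theorem 3

*(a)* During a hop with $\delta\le N_{\rm rad}$, put $n=\|z\|^2\le1/2$. Then

$$\tfrac14\le h\le\tfrac14(1-n)^2+\tfrac12n^2+\tfrac54\mu^2,$$

so $n\le10\mu^2$ and Eq. (6) applies. At the moment when $p=p_r$, it forces $\delta\ge0$. Equality holds only at the stationary rim, so a hop needs $\delta>0$.

Conversely, start at $p=p_r$, $z=z_r$, with $\phi\approx2\sqrt\delta$ chosen to give the required energy. Put $\hat P=(p-p_r)/\mu$ and consider the region

$$0\le\hat P\le\phi\le2,\qquad \phi+\hat P\ge\sqrt\delta .$$

There Eq. (6) gives $\varrho\le C\mu\phi$. By Eq. (7), both $\hat P$ and $\phi+\hat P$ increase at rate at least $c\mu\phi$. On the side $\hat P=\phi$, the difference $\phi-\hat P$ increases. The orbit must therefore leave through $\phi=2$, where Eq. (6) gives $P>1/2$. The same argument backward in time reaches $P<-1/2$, so the orbit hops.

*(b)* Let $s_0$ be the last moment of the hop at which $p-p_r=\eta$, and choose $|\phi(s_0)|\le\pi$. By Eq. (6), $z(s_0)=z_r+O(\eta)$. Theorem 1 then keeps $z=O(\mu^2)$ for all times considered below.

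The inequality $p-p_r>\eta$ holds until the hop ends. By Eq. (6) this happens near $\phi=\pi/3$, and the inequality persists up to $\phi=\pi$. There Lemma 4 gives $z=z^u(\pi)+O(\eta)$. Lemma 3 turns this into

$$z-z^s(\pi)=\sqrt{N_{\rm rad}}\,\big(e^{i\alpha}e_3+O(\mu)\big).\tag{21}$$

Follow the orbit until either $p-p_r=\eta$ or $\phi=2\pi$, and apply Lemma 4 to the image of this segment under $\mathcal R$. In the first case the left side of Eq. (21) would be $O(\eta)$, which is impossible. So the orbit reaches $\phi=2\pi$, within a time $t=O(1)$.

At that moment Eq. (20) gives $\sigma\asymp\|z-z^s(2\pi)\|$. By Eq. (19), the vector $z-z^s(2\pi)$ is the free evolution of Eq. (21), up to a phase and an error $O(\mu\sqrt{N_{\rm rad}})$. On the outer sites it equals the vector $y$ of the theorem up to a phase. Since $T$ does not connect the two sides of the chain, Eq. (15) follows.

For the statement before the hop, apply this result to the solution obtained by the reflection $n\mapsto3-n$, complex conjugation and time reversal. That solution again hops from site 2 to site 1.

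*(c)* We iterate Lemmas 3 and 4. Let $t_j$ be the successive times at which $\phi=\pi$ modulo $2\pi$. We claim that for $m\le c\mu^{-1/2}$ the orbit reaches $t_m$ with $p-p_r>\eta$, and that at this time

$$z-z^s(\pi)=\sqrt{N_{\rm rad}}\Big[\sum_{j=1}^mc_je^{-i(t_m-t_j)T/2}e_3+O(\mu m^2)\Big],\qquad |c_j|=1.\tag{22}$$

The case $m=1$ is Eq. (21). For the induction, suppose that the bracket has norm at least $c_1>0$, independent of $m$. The argument in (b) carries the orbit to $\phi=2\pi$. On the next half loop, Eqs. (19) and (20) keep $p-p_r\ge c\sqrt{N_{\rm rad}}\gg\eta$. The loop adds one term from Eq. (16) and an error $O(\mu m\sqrt{N_{\rm rad}})$, which proves Eq. (22) for $m+1$. Equation (20) also gives

$$t_{m+1}-t_m\ge c\mu\log\frac{\mu}{Cm\sqrt{N_{\rm rad}}}\ge c_2>0 .$$

It remains to bound the sum from below. On the half line, the spectral measure of $T/2$ at $e_3$ is $(2/\pi)\sqrt{1-x^2}\,dx$. The squared norm of the sum is the integral of $|f|^2$ against this measure, where

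$$f(x)=\sum_{j=1}^mc_je^{i(t_j-t_1)x}.$$

We use a subharmonicity argument of the kind used by Borwein and Erdélyi [13]. The spacing of the $t_j$ gives $|f(\zeta)|\le1+C/{\rm Im}\,\zeta$ in the upper half plane. It also gives $|f(iA)|\ge1/2$ for a large constant $A$.

Apply the mean value inequality to $\log|f|$ on the rectangle $|{\rm Re}\,\zeta|<1/2$, $0<{\rm Im}\,\zeta<2A$, with harmonic measure seen from $iA$. This measure has bounded density, so the three upper sides contribute at most a constant. The integral of $\log|f|$ over the base is therefore bounded below. Jensen's inequality gives $\int_{-1/2}^{1/2}|f|^2dx\ge c$, uniformly in $m$.

This lower bound dominates the error $O(\mu m^2)$ when $m\le c\mu^{-1/2}$, which closes the induction. The DB thus completes $c\lambda^{1/4}$ loops on the side of site 1, each lasting at least $c_2$. ∎

## Possible Applications

Ref. [1] proposed using DBs to block and filter atomic or optical beams. At strong nonlinearity, Eq. (13) shows that the leakage falls as $\lambda^{-2}$ even while the DB moves. Equation (12) shows that a weak background raises the switching energy by $\lambda a^2/2$, so the background can be used to tune the threshold. In the regime of Theorem 3, the hopping DB passes a wave of fixed norm, and the fraction left on the incident side is $O(1/\lambda)$.

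## Conclusions

At large nonlinearity, norm transfer through a DB is governed by an adiabatic invariant in addition to the PN landscape. The invariant reduces the bound on the transmitted norm from order one to a sharp value of order $\lambda^{-2}$, and it determines when the DB moves. Just above the rim, the exponentially small violation of this invariant fixes the direction of the hop and the norm carried through, on chains of every length.

We have not computed $\lambda_0$, and we make no claim at $\lambda=3$, where the simulations of Ref. [1] come close to the landscape bound. We have also not shown that the shift on the infinite chain is permanent. Theorem 3(c) gives a lifetime that diverges with λ.

## References

1. H. Hennig, J. Dorignac and D. K. Campbell, *Transfer of BECs through discrete breathers in an optical lattice*, arXiv:1006.0943.
2. B. Rumpf, Phys. Rev. E **70**, 016609 (2004); G. S. Ng, H. Hennig, R. Fleischmann, T. Kottos and T. Geisel, New J. Phys. **11**, 073045 (2009).
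3. H. Hennig and R. Fleischmann, arXiv:1112.0719.
4. X.-D. Bai et al., arXiv:1507.01199.
5. P. Panayotaros, Physica D **241**, 847 (2012).
6. S. Iubini, L. Chirondojan, G.-L. Oppo, A. Politi and P. Politi, Phys. Rev. Lett. **122**, 084102 (2019).
7. A. Politi, P. Politi and S. Iubini, arXiv:2201.02529.
8. A. I. Neishtadt, J. Appl. Math. Mech. **48**, 133 (1984).
9. D. Bambusi and A. Giorgilli, J. Stat. Phys. **71**, 569 (1993).
10. V. F. Lazutkin, VINITI preprint 6372/84 (1984); A. Delshams and T. M. Seara, Commun. Math. Phys. **150**, 433 (1992).
11. V. M. Kenkre and D. K. Campbell, Phys. Rev. B **34**, 4959 (1986).
12. J. Moser, Nachr. Akad. Wiss. Göttingen Math.-Phys. Kl. II, 1 (1962); see also R. Ortega, J. London Math. Soc. **53**, 325 (1996).
13. P. Borwein and T. Erdélyi, Indiana Univ. Math. J. **46**, 1323 (1997).
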